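\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Imi}{Im}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\conv}{conv}

\title{Extremal Roots of Ehrhart Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Braun showed that the roots of the Ehrhart polynomial of a $d$-dimensional lattice polytope lie in a disc of radius $d(d-\frac12)$. Bey, Henk and Wills conjectured that, among polytopes with an interior lattice point, the root of largest modulus belongs to the standard reflexive simplex. We prove this conjecture in all dimensions. In particular, we determine the optimal radius for reflexive polytopes, which is $(d+1)^2/2\pi+O(1)$. The key ingredient is a family of \emph{Castelnuovo inequalities} valid for every sphere glued from lattice simplices.
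\end{abstract}

\maketitle

\section{Introduction}
This article determines how large a root of an Ehrhart polynomial can be when the polytope has an interior lattice point. For a lattice polytope $P$ of dimension $d$, the \emph{Ehrhart polynomial} $H_P$ counts the lattice points in the dilates of $P$. It is encoded by the \emph{$\delta$-vector} of $P$. We fix the notation in Section \ref{sec:PP}.

If $P$ is reflexive, then the roots of $H_P$ are symmetric with respect to the line $R=\{z:\Rel z=-\frac12\}$. For special polytopes they lie on $R$, in analogy with the Riemann hypothesis \cite{BCKV,RV}. Higashitani, Kummer and Micha{\l}ek \cite{HKM} used interlacing to prove this for root polytopes of types A and C and for several families of symmetric edge polytopes. In general the roots may be far from $R$, even for the symmetric edge polytope of a cycle \cite{OS,HHK}. So one asks what can be said about \emph{all} polytopes of a given dimension.

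Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} bounded the modulus of the roots by $1+(d+1)!$. Braun \cite{Br} improved this to $|z+\frac12|\le d(d-\frac12)$. Bey, Henk and Wills \cite{BHW} found that the quadratic order is attained by the simplex
$$S_d=\conv(e_1,\dots,e_d,-e_1-\dots-e_d).$$
All roots of $H_{S_d}$ lie on $R$, cf.~also \cite[Ex.~5.1]{HKM}. The outermost ones are $\alpha_d=-\frac12+\ii\rho_d$ and its conjugate, where $\rho_d>0$ is defined by
\begin{equation}\label{eq:rho}
\sum_{j=0}^{d}\arctan\frac{j+\frac12}{\rho_d}=\pi .
\end{equation}
After \cite[Thm.~1.7]{BHW} they suggested that no $d$-dimensional lattice polytope with an interior lattice point has a root of modulus larger than $|\alpha_d|$. This is known for $d=2,3$ \cite{BDDPS,BHW}. K\"olbl \cite{Ko} confirmed it for $d\le 9$ for polytopes with all roots on $R$. The nonnegativity of the $\delta$-vector, on which Braun's bound rests, cannot suffice: by Braun and Develin \cite{BD} it allows roots of modulus about $d^2/\pi$, which is twice too large.

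Our approach starts from the inequalities
\begin{equation}\label{eq:castel}
\delta_1+\dots+\delta_i\le\delta_{j+1}+\dots+\delta_{j+i},
\end{equation}
which originate in Castelnuovo's theory of projective curves. Stanley \cite{St91} obtained them for polytopes with the integer decomposition property. Hofscheier, Katth\"an and Nill \cite{HKN} extended them to spanning polytopes and noted that they fail for general ones. We show that they always hold for \emph{spheres} glued from lattice simplices. A polytope with an interior lattice point gives two such spheres, its boundary and its double, and these determine $H_P$. The idea of applying additive combinatorics to $\delta$-vectors is due to Stapledon \cite{Sta16}, who proved several special cases of the inequalities for the boundary - cf.~Remark \ref{rem:stap}.

The proof has three steps:
\begin{enumerate}
\item Show that the ring of a lattice sphere, localized at generic parameters, has no nontrivial subalgebra of low degree. An argument of Kneser type then gives \eqref{eq:castel}.
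\item Use \eqref{eq:castel} to compare a symmetric $\delta$-vector with the constant one - cf.~Lemma \ref{lem:compare}.
\item For large $z$, write $H_P(z)$ as a sum of terms lying in a common half-plane. Braun did this with single binomial coefficients, while our terms are whole groups of them.
\end{enumerate}
We obtain the following results:
\begin{itemize}
\item If $P$ has an interior lattice point and $d\ge4$, then every root of $H_P$ satisfies $|z|\le|\alpha_d|$ and $|z+\frac12|\le\rho_d<(d+1)^2/2\pi$. Equality occurs only for $S_d$ - Theorem \ref{thm:main}. In particular, the conjecture of Bey, Henk and Wills holds.
\item The inequalities \eqref{eq:castel} hold for the boundary of every lattice polytope, and hence for every reflexive polytope - Theorem \ref{thm:sphere} and Corollary \ref{cor:twospheres}.
\item The $\delta$-polynomial of an arbitrary lattice polytope has no zero with $|t|\le1$ and $|\arg t|<2\pi/(d+1)$ - Theorem \ref{thm:sector}. The bound $d^2/2\pi$ holds asymptotically for Gorenstein polytopes of any index - Corollary \ref{cor:gor}.
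\end{itemize}
For general polytopes without interior lattice points the optimal radius remains open - cf.~Conjecture \ref{con:all}.

\section{Preliminaries}
\subsection{Polytopes and $\delta$-vectors}\label{sec:PP}
Let $P\subset\RR^d$ be a lattice polytope of dimension $d\ge2$. Throughout we write
$$n=d+1,\qquad w=z+\tfrac12 .$$
The polynomial $\delta(t)=\sum_{j=0}^d\delta_jt^j$ is defined by $\sum_{m\ge0}H_P(m)t^m=\delta(t)/(1-t)^n$. Its coefficients are nonnegative, and $H_P(z)=\sum_j\delta_j\binom{z+d-j}{d}$. By Ehrhart reciprocity the interior lattice points of the dilates have generating function $t^n\delta(1/t)/(1-t)^n$. Define $a(t)=\sum_{j=0}^da_jt^j$ and $b(t)=\sum_{j=0}^{d-1}b_jt^j$ by
\begin{equation}\label{eq:ab}
(1-t)a(t)=\delta(t)-t^n\delta(1/t),\qquad \delta(t)=a(t)+t\,b(t).
\end{equation}
Then $a_j=a_{d-j}$ and $b_j=b_{d-1-j}$. For reflexive $P$ we have $b=0$. We use two known facts. The first one refines Hibi's lower bound theorem.

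\begin{prop}[{\cite[Thm.~1.12]{Sta16}, \cite[Thm.~1.2]{BHW}}]\label{prop:known}
Suppose that $P$ has an interior lattice point.
\begin{enumerate}[(i)]
\item We have $1=a_0\le a_1\le a_j$ and $0\le b_0\le b_j$ for $1\le j\le d-1$.
\item If $\delta=(1,\dots,1)$, then $P$ is unimodularly equivalent to $S_d$.
\end{enumerate}
\end{prop}

\subsection{Castelnuovo Sequences}
For a sequence $c=(c_1,\dots,c_m)$ we write $|c|=c_1+\dots+c_m$. We call $c$ \emph{symmetric} if $c_j=c_{m+1-j}$ for all $j$.

\begin{df}[Castelnuovo sequence]
A symmetric sequence $(c_1,\dots,c_m)$ of nonnegative real numbers is a \emph{Castelnuovo sequence} if $c_1+\dots+c_i\le c_{j+1}+\dots+c_{j+i}$ whenever $i+j\le m$.
\end{df}

Such a sequence need not be unimodal. Still, the constant sequence is extremal in the following sense.

\begin{lema}\label{lem:compare}
Let $c$ be a Castelnuovo sequence of length $m$. Let $f_0,\dots,f_{m+1}$ be real numbers with $f_j=f_{m+1-j}$. Suppose that $\mu_j=f_{j+1}-f_j$ is nonnegative and concave for $0\le j\le m/2$. Then
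$$\sum_{j=1}^mc_jf_j\ \ge\ \frac{|c|}{m}\sum_{j=1}^mf_j .$$
\end{lema}
\begin{proof}
Put $D_j=c_1+\dots+c_j-j|c|/m$. Then $D_0=D_m=0$, $D_{m-j}=-D_j$ and $\mu_{m-j}=-\mu_j$. By partial summation we have to show that $\sum_{j=1}^{m-1}D_j\mu_j\le0$.

Let $i,j,l$ be positive integers with sum $m$. We have $D_i+D_j\le D_{i+j}=-D_l$. We also have $\mu_i+\mu_j+\mu_l\ge0$. This is clear if $i,j,l\le m/2$. If, say, $l>m/2$, then concavity gives $\mu_i+\mu_j\ge\mu_0+\mu_{i+j}\ge-\mu_l$. Thus
\begin{equation}\label{eq:triple}
(D_i+D_j+D_l)(\mu_i+\mu_j+\mu_l)\le0 .
\end{equation}
Now reset $\mu_0=0$ and regard $D$ and $\mu$ as odd functions on $\ZZ/m$. Then \eqref{eq:triple} holds whenever $i+j+l=0$ in $\ZZ/m$. Indeed, if one entry is zero, then both factors vanish. Otherwise the triple or its negative is of the kind above. Summing over all such triples, and using $\sum_jD_j=0$, we get $3m\sum_jD_j\mu_j\le0$.
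\end{proof}

\subsection{Sums of Binomial Coefficients}
Let $p_k(u)=\prod_{j=0}^{k-1}\bigl(u+j-\frac{k-1}{2}\bigr)$. Then
\begin{equation}\label{eq:diff}
d!\binom{z+d-j}{d}=p_d\bigl(z+\tfrac n2-j\bigr),\qquad p_k\bigl(u+\tfrac12\bigr)-p_k\bigl(u-\tfrac12\bigr)=k\,p_{k-1}(u).
\end{equation}
To a symmetric sequence $c$ of length $m$ we associate the polynomial
$$T_{k,c}(u)=\sum_{j=1}^mc_j\,p_k\bigl(u+\tfrac{m+1}{2}-j\bigr).$$
It is even or odd according to the parity of $k$. Two monic polynomials of this kind will be our building blocks:
\begin{align*}
W_{k,m}(u)&=\frac1m\sum_{j=1}^mp_k\bigl(u+\tfrac{m+1}{2}-j\bigr)=\frac{p_{k+1}(u+\frac m2)-p_{k+1}(u-\frac m2)}{(k+1)m}&&(m\ge1),\\
C_{k,m}(u)&=\frac{p_k(u+\frac m2)+p_k(u-\frac m2)}{2}&&(m\ge0).
\end{align*}
Their roots are found by the argument used for $S_d$ in \cite{BHW}, cf.~also \cite{RV}.

\begin{lema}\label{lem:roots}
Let $G=W_{k,m}$ or $G=C_{k,m}$. Then
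\begin{equation}\label{eq:factor}
G(u)=u^k\prod_s\Bigl(1-\frac{s^2}{u^2}\Bigr)\prod_j\Bigl(1+\frac{r_j^2}{u^2}\Bigr),
\end{equation}
where $s$ runs over the positive roots of $p_l$ for some $l\le k$, and $r_1>r_2>\dots>0$. Either product may be empty. Moreover:
\begin{enumerate}[(i)]
\item For $C_{k,m}$ we have $r_j<km/((2j-1)\pi)$.
\item For $W_{k,m}$ we have $r_j\le r_1/j$. If $k,m\le d$, then $r_1\le d\rho_d/n$.
\item For $W_{d,d}$ and $W_{d,n}$ the first product is empty. For $W_{d,n}$ we have $r_1=\rho_d$.
\end{enumerate}
\end{lema}
\begin{proof}
Put $h=k+1$ for $W_{k,m}$ and $h=k$ for $C_{k,m}$, and let $g=\min(h,m)$. Then
$$p_h\bigl(u\pm\tfrac m2\bigr)=p_{h-g}(u)\prod_{x\in J}(u\pm x),\qquad J=\bigl\{\tfrac{h+m-1}{2}-j:0\le j<g\bigr\}.$$
The elements of $J$ are positive and have sum $hm/2$. For $u=\ii r$ with $r>0$, the product over $J$ equals $\ii^ge^{\mp\ii\varphi(r)}\prod_x\sqrt{r^2+x^2}$, where $\varphi(r)=\sum_{x\in J}\arctan(x/r)$. This function decreases from $g\pi/2$ to $0$. So $W_{k,m}(\ii r_j)=0$ if $\varphi(r_j)=j\pi$, and $C_{k,m}(\ii r_j)=0$ if $\varphi(r_j)=(j-\frac12)\pi$. This gives $\lfloor\frac{g-1}2\rfloor$, respectively $\lfloor\frac g2\rfloor$, pairs of roots. By degree and parity we obtain \eqref{eq:factor} with $l=h-g$.

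Statement (i) follows from $\varphi(r)<hm/2r$. Statement (iii) follows from \eqref{eq:rho} and the value of $l$. For (ii), concavity of the arctangent gives $\varphi(r_1/j)\le j\pi$, so $r_j\le r_1/j$. If $k,m\le d$, then $J$ is dominated term by term by $\{d,d-1,\dots,1\}$. Hence
$$\varphi\Bigl(\frac{d\rho_d}{n}\Bigr)\le\sum_{j=0}^d\arctan\frac{jn/d}{\rho_d}\le\sum_{j=0}^d\arctan\frac{j+\frac12}{\rho_d}=\pi .$$
The second inequality is again concavity: the numbers $jn/d$ and $(d-j)n/d$ have the same sum as $j+\frac12$ and $d-j+\frac12$, and they are at least as far apart.
\end{proof}

The $\delta$-vector of $S_d$ is $(1,\dots,1)$, so $d!\,H_{S_d}(z)=nW_{d,n}(w)$. We recover the description of its roots from the introduction.

\section{Castelnuovo Inequalities for Lattice Spheres}
\begin{df}[lattice sphere]
A \emph{lattice sphere of rank $k\ge2$} is a simplicial complex $\Sigma$ homeomorphic to the $(k-1)$-sphere, together with a lattice $\ZZ^F\subseteq\Gamma_F\subset\QQ^F$ for every face $F$. We require that the sum of coordinates is integral on $\Gamma_F$, and that $\Gamma_{F'}=\Gamma_F\cap\QQ^{F'}$ for $F'\subseteq F$.
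\end{df}
In other words, $\Sigma$ is glued from lattice simplices, and $\Gamma_F$ is the lattice of the cone over $F$ in barycentric coordinates. A \emph{point} of $\Sigma$ is an element of some $\Gamma_F$ with nonnegative coordinates. Its \emph{degree} is the sum of its coordinates. We define the $\delta$-vector of $\Sigma$ by summing over all points:
$$\sum_pt^{\deg p}=\frac{\sum_j\delta_j(\Sigma)t^j}{(1-t)^k}.$$

\begin{thm}\label{thm:sphere}
Let $\Sigma$ be a lattice sphere of rank $k$. For all $i,j\ge0$ with $i+j<k$ we have
$$\delta_1(\Sigma)+\dots+\delta_i(\Sigma)\le\delta_{j+1}(\Sigma)+\dots+\delta_{j+i}(\Sigma).$$
\end{thm}

We first turn the statement into linear algebra. Let $\mathcal B$ be the graded $\CC$-algebra with basis $x^p$ indexed by the points of $\Sigma$. The product $x^px^{p'}$ is $x^{p+p'}$ if the supports of $p$ and $p'$ lie in a common face, and $0$ otherwise. The elements $x_v$ corresponding to the vertices generate the Stanley--Reisner ring $\mathcal A$ of $\Sigma$. Taking fractional parts gives $\mathcal B=\bigoplus_gx^g\mathcal A$, where $g$ runs over the points with all coordinates in $[0,1)$. Up to a shift, $x^g\mathcal A$ is the Stanley--Reisner ring of the star of the support of $g$. By Reisner's theorem it is Cohen--Macaulay of dimension $k$ \cite[Ch.~II]{St96}.

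Choose vectors $\xi_v\in\CC^k$, one for each vertex, such that any $k$ of them are linearly independent. Then distinct ridges of $\Sigma$ span distinct hyperplanes of $\CC^k$. The coordinates of $\theta=\sum_v\xi_vx_v$ form a linear system of parameters. So $\mathcal B$ is a free module over $\CC[\theta]$ with $\delta_j(\Sigma)$ generators of degree $j$. Put
$$K=\CC(\theta),\qquad L=K\otimes_{\CC[\theta]}\mathcal B,$$
and let $V_j\subseteq L$ be the $K$-span of the elements of $\mathcal B$ of degree at most $j$. Writing $UU'$ for the span of all products, we have
\begin{equation}\label{eq:filtration}
1\in V_0,\qquad V_iV_j\subseteq V_{i+j},\qquad\dim_KV_j=1+\delta_1(\Sigma)+\dots+\delta_j(\Sigma).
\end{equation}

For a facet $\sigma$ let $\mathcal B_\sigma$ be the semigroup ring of the points supported in $\sigma$. It is a quotient of $\mathcal B$, in which $x_v=\ell_{\sigma,v}(\theta)$ for $v\in\sigma$. Here the linear forms $\ell_{\sigma,v}$ are dual to the basis $(\xi_v)_{v\in\sigma}$, so $\ell_{\sigma,v}$ defines the hyperplane of the ridge $\sigma\setminus v$. The field $L_\sigma=K\otimes\mathcal B_\sigma$ has the $K$-basis $x^g$, $g\in\Gamma_\sigma\cap[0,1)^\sigma$. It is a Kummer extension of $K$. Its Galois group is the character group of $\Gamma_\sigma/\ZZ^\sigma$, acting diagonally on this basis.

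The map $\mathcal B\to\prod_\sigma\mathcal B_\sigma$ is injective. Its image contains $\bigl(\prod_{v\in\sigma}\ell_{\sigma,v}\bigr)\mathcal B_\sigma$ for each $\sigma$. Therefore $L=\prod_\sigma L_\sigma$.

\begin{lema}\label{lem:nosub}
The only unital $K$-subalgebra of $L$ contained in $V_{k-1}$ is $K$.
\end{lema}
\begin{proof}
Let $H$ be such a subalgebra. We show first that $H$ is a field and then that $H=K$.

1) We use the standard localization functional, cf.~\cite{Brion}. Orient $\Sigma$ and let $\det_\sigma$ be the determinant of $(\xi_v)_{v\in\sigma}$ in a positive order. For $f\in L$ let $f_{\sigma,0}\in K$ be the coefficient of $x^0$ in the component $f_\sigma\in L_\sigma$. Define a $K$-linear map $I:L\to K$ by
$$I(f)=\sum_\sigma\frac{f_{\sigma,0}}{\det_\sigma\prod_{v\in\sigma}\ell_{\sigma,v}} .$$
We claim that $I(x^p)$ is a polynomial for every point $p$. If $p$ has a nonintegral coordinate, then $I(x^p)=0$. Otherwise $I(x^p)$ has at most simple poles, along the hyperplanes of the ridges. Only the two facets $\sigma=F\cup v$ and $\sigma'=F\cup v'$ contribute to the pole of a ridge $F$. By Cramer's rule and the choice of orientation, $\det_\sigma\ell_{\sigma,v}=-\det_{\sigma'}\ell_{\sigma',v'}$. On the hyperplane of $F$ we have $\ell_{\sigma,r}=\ell_{\sigma',r}$ for $r\in F$, so the two numerators and the remaining factors of the denominators agree there. Hence the poles cancel.

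As $I(x^p)$ is homogeneous of degree $\deg p-k$, we conclude that $I$ vanishes on $V_{k-1}$.

An idempotent $f\ne0,1$ of $L$ is the indicator function of a nonempty proper set of facets. Some ridge lies in exactly one facet of this set. Then $I(f)$ has a pole, so $f\notin V_{k-1}$. Thus the reduced finite-dimensional algebra $H$ has no nontrivial idempotents, and it is a field.

2) Each projection $H\to L_\sigma$ is injective. Suppose $H\ne K$ and fix $\sigma$. By Galois theory there is $y\in H$ with $y_\sigma=x^g$ for some nonzero $g\in\Gamma_\sigma\cap[0,1)^\sigma$. Let $M$ be a common denominator of the coordinates of all points. By injectivity $y^M=\prod_{r\in\sigma}\ell_{\sigma,r}^{Mg_r}\in K$.

Choose $v\in\sigma$ with $0<g_v<1$. As $\Sigma$ has at least three facets, some facet $\sigma'$ does not contain $\sigma\setminus v$. Since $y_{\sigma'}^M\in K$, the element $y_{\sigma'}$ is an eigenvector of the Galois group of $L_{\sigma'}$. So $y_{\sigma'}=fx^{g'}$ for some $g'$ and some $f\in K$, and
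$$\prod_{r\in\sigma}\ell_{\sigma,r}^{Mg_r}=f^M\prod_{r\in\sigma'}\ell_{\sigma',r}^{Mg'_r}.$$
Along the hyperplane $\ell_{\sigma,v}=0$ the left side has order $Mg_v$, while the order of the right side is divisible by $M$. This is a contradiction.
\end{proof}

The next lemma is proved by the linear version of Dyson's transform, as in the Kneser theorems for fields and algebras \cite{HLX,BL}.

\begin{lema}\label{lem:kneser}
Let $U,U'\subseteq L$ be $K$-subspaces containing $1$ such that $UU'\subseteq V_{k-1}$. Then $\dim UU'\ge\dim U+\dim U'-1$.
\end{lema}
\begin{proof}
We use induction on $\dim U'$, the case $U'=K$ being trivial. Let $\dim U'>1$. If $UU'\subseteq U$, then the algebra generated by $U'$ lies in $U\subseteq V_{k-1}$, contrary to Lemma \ref{lem:nosub}. As $K$ is infinite and $1\in U$, the space $U$ is spanned by units of $L$. So there is a unit $y\in U$ with $yU'\not\subseteq U$. Put $U_1=U+yU'$ and $U_1'=U'\cap y^{-1}U$. Both spaces contain $1$, and
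$$U_1U_1'\subseteq UU',\qquad\dim U_1+\dim U_1'=\dim U+\dim U',\qquad\dim U_1'<\dim U'.$$
We conclude by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Apply Lemma \ref{lem:kneser} to $V_i$ and $V_j$ and use \eqref{eq:filtration}.
\end{proof}

\begin{cor}\label{cor:twospheres}
Let $P$ be a lattice polytope of dimension $d\ge2$.
\begin{enumerate}[(i)]
\item The sequence $a'=(a_j-1)_{j=1}^{d-1}$ is a Castelnuovo sequence.
\item If $P$ has an interior lattice point, then so is $c'=(\delta_j+\delta_{n-j}-2)_{j=1}^d$.
\end{enumerate}
\end{cor}
\begin{proof}
A lattice triangulation of $\partial P$ is a lattice sphere of rank $d$. By \eqref{eq:ab} its $\delta$-polynomial is $a(t)$. Coning it from an interior lattice point gives a triangulation of $P$. Two copies of the latter, glued along $\partial P$, form a lattice sphere of rank $n$ with $\delta$-polynomial $\delta(t)+t^n\delta(1/t)$.

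Both sequences are symmetric, and the inequalities of Theorem \ref{thm:sphere} are unaffected by subtracting a constant. These inequalities also show that the first entry is the smallest. Finally, $a_1=|\partial P\cap\ZZ^d|-d\ge1$, and in (ii) we have $\delta_1,\delta_d\ge1$.
\end{proof}

\begin{rem}\label{rem:stap}
For reflexive $P$ we have $a=\delta$, so \eqref{eq:castel} holds for $i+j<d$ without the spanning hypothesis of \cite{HKN}. The cases $a_1\le a_j$, $a_1+a_2\le a_3+a_4$ and $a_1+a_2\le a_4+a_5$ of (i) are due to Stapledon \cite{Sta09,Sta16}. For larger indices his method gives inequalities with additional terms, such as $\frac43a_1+a_2\le a_5+a_6+\frac13a_7$ in place of $a_1+a_2\le a_5+a_6$.
\end{rem}

\section{Ehrhart Roots of Polytopes with Interior Points}
In this section we prove our main theorem.

\begin{thm}\label{thm:main}
Let $P$ be a lattice polytope of dimension $d\ge4$ with an interior lattice point. Then every root $z$ of $H_P$ satisfies
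$$|z+\tfrac12|\le\rho_d\qquad\text{and}\qquad|z|\le|\alpha_d| .$$
If equality holds in one of these, then $P$ is unimodularly equivalent to $S_d$ and $z\in\{\alpha_d,\overline{\alpha_d}\}$.
\end{thm}

We fix $d\ge4$ and abbreviate
$$\rho=\rho_d,\qquad\rho^-=\rho-\tfrac12,\qquad\rho^*=\frac{d\rho}{n},\qquad E=\frac{d}{2\rho^-},\qquad\kappa=\frac{\pi E}{3}.$$
The elementary estimates for these numbers are collected in Lemma \ref{lem:num} in the Appendix. In particular $\rho^*<\rho^-$, $E<0.8$ and $\kappa<1$.

\subsection{Arguments of the building blocks}
\begin{df}[admissible polynomial]
For $k\le d$, we call $W_{k,m}$ \emph{admissible} if $m\le d$, and $C_{k,m}$ \emph{admissible} if $m\le d-3$.
\end{df}
Let $c$ be a symmetric sequence of length at most $d$ with $0\le c_1\le c_j$ for all $j$. Subtracting the constant sequence $c_1$, we see that
\begin{equation}\label{eq:cone}
\text{$T_{k,c}$ is a nonnegative combination of admissible polynomials of degree $k$.}
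\end{equation}
The coefficients sum up to $|c|$. This applies to Castelnuovo sequences, and by Proposition \ref{prop:known} to $b=(b_0,\dots,b_{d-1})$.

In this subsection $u$ is a point of the closed first quadrant with $|u|\ge\rho^-$. We write $u=\ii|u|e^{-\ii\psi}$ with $0\le\psi\le\frac\pi2$, and call $\psi$ the \emph{inclination} of $u$. Note that $-u^{-2}=e^{2\ii\psi}/|u|^2$.

Let $G$ be as in Lemma \ref{lem:roots}, with $k\le d$ and $G(u)\ne0$. The factor $1-s^2/u^2$ of \eqref{eq:factor} has argument between $0$ and $2\psi s^2/|u|^2$. We have $\sum s^2\le d(d^2-1)/24$ and $d^2-1\le2\pi\rho^-$, so these arguments sum up to at most $\kappa\psi$. For the other factors put
$$\omega(q,\psi)=-\arg(1-qe^{2\ii\psi})\in[0,\pi],\qquad\Lambda_G=\sum_j\omega\bigl(r_j^2/|u|^2,\psi\bigr).$$
Then
\begin{equation}\label{eq:arg}
-\Lambda_G\le\arg\frac{G(u)}{u^k}\le\kappa\psi-\Lambda_G .
\end{equation}
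The function $\omega$ increases with $q\ge0$, and $\omega(1,\psi)=\frac\pi2-\psi$ for $\psi>0$. For $q<1$ we have
$$\omega(q,\psi)\le\arctan\frac{2q\psi}{1-q}\qquad\text{and}\qquad\omega(q,\psi)\le\arcsin q .$$
Moreover, $\sum_{j\ge2}\frac{2}{j^2-1}=\frac32$ and $\sum_{j\ge2}\arcsin j^{-2}<\frac23$. So if $r_j\le|u|/j$ for all $j$, then
\begin{equation}\label{eq:inside}
\Lambda_G\le\omega\bigl(r_1^2/|u|^2,\psi\bigr)+\min\bigl(\tfrac32\psi,\tfrac23\bigr)\le\Lambda^*:=\tfrac\pi2-\psi+\min\bigl(\tfrac32\psi,\tfrac23\bigr).
\end{equation}
As $\kappa<1$ and $E<0.8$, we have
\begin{equation}\label{eq:star}
\Lambda^*+\kappa\psi+E<\pi .
\end{equation}

\begin{lema}\label{lem:halfplane}
Let $G$ be admissible and $\psi>0$. Then $G(u)\ne0$ and $\Lambda_G+\kappa\psi<\pi$. If $\psi\ge\frac18$, then $\Lambda_G+\kappa\psi+E<\pi$.
\end{lema}
\begin{proof}
The real roots of $G$ are at most $\frac{d-1}{2}<\rho^-$, so $G(u)\ne0$. If $G=W_{k,m}$, or if $d\le6$, then $r_j\le\rho^*/j$ by Lemmas \ref{lem:roots} and \ref{lem:num}. The claim then follows from \eqref{eq:inside} and \eqref{eq:star}.

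Let $G=C_{k,m}$ and $d\ge7$. Put $h=(d-3)E$. By Lemma \ref{lem:num} we have $E<0.41$ and $\pi-h\ge3.75E$. Lemma \ref{lem:roots} gives $r_j/|u|\le h/((j-\frac12)\pi)$. Comparing \eqref{eq:factor} with the product formula for the cosine, we get
$$\Lambda_G\le\Lambda_0:=-\arg\cos(he^{\ii\psi}),$$
where the argument is continued from $h=0$. Write $he^{\ii\psi}=\xi+\ii\eta$. We have $0\le\xi<\pi$ and
$$\cos(\xi+\ii\eta)=\cos\xi\cosh\eta-\ii\sin\xi\sinh\eta,$$
so $0\le\Lambda_0<\pi$. If $\xi\le\frac\pi2$, then $\Lambda_0\le\frac\pi2$, and we are done because $\kappa\psi+E\le(1+\frac{\pi^2}{6})E<\frac\pi2$.

Otherwise $\psi<\frac\pi3$, and $x=\pi-\xi$ satisfies $3.75E\le x<\frac\pi2$. In this case
$$\tan(\pi-\Lambda_0)=\tan x\,\tanh\eta\ge\tan x\,\tanh\bigl((\pi-x)\psi\bigr).$$
By Lemma \ref{lem:tan} we get $\pi-\Lambda_0>\frac{\pi\psi}{3}E=\kappa\psi$, and $\pi-\Lambda_0>\kappa\psi+E$ if $\psi\ge\frac18$.
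\end{proof}

Close to the imaginary axis the admissible polynomials may point in nearly opposite directions. This is where the Castelnuovo inequalities are needed.

\begin{prop}\label{prop:sector}
Let $c$ be a Castelnuovo sequence of length $m\le d$, let $k\in\{d-1,d\}$ and let $\psi\le\frac14$. Put $q=(\rho^*/|u|)^2$ and $\beta=\omega(q,\psi)+\frac32\psi$, so that $\beta\le\frac\pi2+\frac\psi2$.
\begin{enumerate}[(i)]
\item The number $T_{k,c}(u)/u^k$ is zero or has argument in $[-\beta,\kappa\psi]$.
\item If $k=m=d$, then $\Rel\bigl(e^{\ii\psi/2}\,T_{d,c}(u)/u^d\bigr)\ge\frac12|c|(1-q)\cos\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\beta-\frac\pi2\le\gamma\le\frac\psi2$ and $\lambda=e^{\ii\gamma}u^{-k}$. By Lemma \ref{lem:roots}, \eqref{eq:arg} and \eqref{eq:inside}, for $m'\le d$ the argument of $(-1)^l\lambda W_{k-2l,m'}(u)$ lies between $\gamma+2l\psi-\beta$ and $\gamma+2l\psi+\kappa\psi$. For $l\le2$ this interval is contained in $[-\frac\pi2,\frac\pi2]$. Hence
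\begin{equation}\label{eq:signs}
(-1)^l\Rel\lambda W_{k-2l,m'}(u)\ge0\qquad(0\le l\le2,\ 2l\le k).
\end{equation}
Put $f_j=\Rel\lambda C_{k,|m+1-2j|}(u)$ and $\mu_j=f_{j+1}-f_j$. For $0\le j<m/2$ formula \eqref{eq:diff} gives
\begin{align*}
\mu_j&=-\tfrac12k(k-1)(m-2j)\Rel\lambda W_{k-2,m-2j}(u),\\
\mu_{j+1}-2\mu_j+\mu_{j-1}&=-\tfrac12k(k-1)(k-2)(k-3)(m-2j)\Rel\lambda W_{k-4,m-2j}(u).
\end{align*}
The last expression is to be read as $0$ if $k=3$, and $\mu_{m/2}=0$ if $m$ is even. By \eqref{eq:signs} we may apply Lemma \ref{lem:compare}, which yields
\begin{equation}\label{eq:window}
\Rel\lambda T_{k,c}(u)\ge|c|\Rel\lambda W_{k,m}(u)\ge0 .
\end{equation}

(i) If $\psi=0$, then $T_{k,c}(u)/u^k$ is real, and we take $\gamma=0$. If $\psi>0$, then by \eqref{eq:cone} and Lemma \ref{lem:halfplane} this number is zero or has argument in $(\kappa\psi-\pi,\kappa\psi]$. Inequality \eqref{eq:window} with $\gamma=\beta-\frac\pi2$ excludes the arguments below $-\beta$.

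(ii) We have $W_{d,d}(u)/u^d=\prod_j(1-q_je^{2\ii\psi})$ with $q_j\le q/j^2$. The product over $j\ge2$ equals $Me^{-\ii\vartheta}$, where $M\ge\prod_{j\ge2}(1-j^{-2})=\frac12$ and $0\le\vartheta\le\frac32\psi$. Take $\gamma=\frac\psi2$ and put $\gamma'=\gamma-\vartheta\in[-\psi,\frac\psi2]$. Since $|\gamma'|\le\gamma'+2\psi$, we get
$$\Rel\lambda W_{d,d}(u)=M\bigl(\cos\gamma'-q_1\cos(\gamma'+2\psi)\bigr)\ge\tfrac12(1-q)\cos\psi .$$
Now use \eqref{eq:window}.
\end{proof}

\subsection{The largest root}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a'$ and $c'$ be the Castelnuovo sequences of Corollary \ref{cor:twospheres}, and put $N=|a'|+|b|$. With $a'_0=a'_d=0$ we have $c'_j=a'_{j-1}+a'_j+2b_{j-1}$, so $|c'|=2N$. Set
$$Q=nW_{d,n},\quad A=T_{d,a'},\quad B=T_{d,b},\quad X=\tfrac12T_{d,c'},\quad Y=\tfrac d2T_{d-1,a'} .$$
By \eqref{eq:ab} and \eqref{eq:diff} we have two decompositions
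\begin{equation}\label{eq:dec}
d!\,H_P(z)=Q(w)+A(w)+B(z)=Q(w)+X(z)+Y(z).
\end{equation}
If $N=0$, then $P$ is equivalent to $S_d$ by Proposition \ref{prop:known}, and the claim follows from Lemma \ref{lem:roots}. So let $N>0$.

Suppose that $|w|\ge\rho$ or $|z|\ge|\alpha_d|$. We have to show that $H_P(z)\ne0$, and we may assume $\Imi z\ge0$. As $|z|^2=|w|^2-\Rel w+\frac14$, we have $|w|\ge\rho$ if $\Rel w\ge0$, and $|z|\ge|\alpha_d|$ if $\Rel w\le0$. In both cases the angle $\varepsilon$ between $z$ and $w$ is at most $\arcsin\frac1{2\rho}$. By Lemma \ref{lem:num},
\begin{equation}\label{eq:eps}
d\varepsilon<\min(E,0.67).
\end{equation}

\emph{Case 1: $-\frac12\le\Rel z\le0$.} Let $\psi$ and $\chi$ be the inclinations of $u=-\bar z$ and of $w$. Then $\psi+\chi=\varepsilon<\frac14$. We apply Proposition \ref{prop:sector} at $u$. From $|u|^2\ge\rho^2-\frac14$ and $n<2\rho$ we get $1/q\ge(n^2-1)/d^2$, that is, $2q/(1-q)\le d$. Hence $\beta\le\arctan(d\psi)+\frac32\psi$.

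The numbers $T_{k,c}(z)/z^k$ and $T_{k,c}(u)/u^k$ are complex conjugate. So the nonzero ones among $X(z)/z^d$, $Y(z)/z^d$ and $Q(w)/z^d$ have their arguments in
$$[-\kappa\psi,\beta],\qquad\bigl[-\tfrac\pi2-\psi-\kappa\psi,\,-\tfrac\pi2-\psi+\beta\bigr],\qquad\bigl[-\tfrac\pi2-\tfrac\chi2-d\varepsilon,\,-d\varepsilon\bigr],$$
respectively. For the last interval we used \eqref{eq:inside}. All three lie in $[-\frac\pi2-\frac\chi2-d\varepsilon,\beta]$. By \eqref{eq:eps} the length of this interval is at most
$$\tfrac\pi2+\arctan(d\varepsilon)+d\varepsilon+\tfrac32\varepsilon<\tfrac\pi2+1.52<\pi .$$
Since $X(z)\ne0$ by Proposition \ref{prop:sector}(ii), the sum \eqref{eq:dec} is not zero.

\smallskip
For the remaining cases we put
$$(u,u')=(w,z)\ \text{ if }\Rel z>0,\qquad(u,u')=(-\bar z,-\bar w)\ \text{ if }\Rel z<-\tfrac12 .$$
Then $u'=u-\frac12$, $|u|\ge\rho$ and $|u'|\ge\rho^-$. The inclinations $\psi$ of $u$ and $\psi'=\psi-\varepsilon$ of $u'$ are positive. If $\Rel z<-\frac12$, we replace \eqref{eq:dec} by its reflection
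\begin{equation}\label{eq:reflected}
(-1)^dd!\,\overline{H_P(z)}=Q(u')+A(u')+B(u)=Q(u')+X(u)-Y(u).
\end{equation}
Put $\tau=d\varepsilon+\kappa\psi'$, so that $\kappa\psi\le\tau\le\kappa\psi+E$. Consider the half-open half-plane
$$\Pi=\bigl\{\zeta\ne0:\ \tau-\pi<\arg(\zeta/u^d)\le\tau\bigr\}.$$
It is closed under sums and positive multiples. By \eqref{eq:arg} and Lemma \ref{lem:halfplane}, every admissible $G$ of degree $d$ satisfies
\begin{equation}\label{eq:inPi}
G(u')\in\Pi,\qquad\text{and}\qquad G(u)\in\Pi\ \text{ if }\psi\ge\tfrac18 .
\end{equation}

Let $Q_0=Q(u)$ if $\Rel z>0$, and $Q_0=Q(u')$ if $\Rel z<-\frac12$. We claim that
\begin{equation}\label{eq:Q}
-\Lambda^*\le\arg(Q_0/u^d)\le d\varepsilon,
\end{equation}
so that $Q_0\in\Pi$ by \eqref{eq:star}. For $Q(u)$ this follows from \eqref{eq:inside}. The number $Q(u')/n$ is the product of the factors $u'^2+r_j^2$ and possibly one factor $u'$. The argument of $u'^2+r_j^2$ lies in $[0,2\arg u']$, which gives the upper bound. For the lower bound note first that $\arg u'\ge\arg u$. Next, as $|u|\ge|\alpha_d|$, the number
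$$(u'^2+\rho^2)/u=u-1+|\alpha_d|^2/u$$
has nonnegative imaginary part. So $\arg\bigl((u'^2+r_1^2)/u^2\bigr)\ge\psi-\frac\pi2$. For $j\ge2$ we have $r_j\le\rho/2\le|u'|$, and this implies $\arg(u'^2+r_j^2)\ge\arg(u^2+r_j^2)$. Indeed, for $x,y>0$,
$$\cot\arg\bigl((x+\ii y)^2+r^2\bigr)=\frac{x^2-y^2+r^2}{2xy}$$
increases with $x$ as long as $x^2+y^2\ge r^2$. So these factors obey the bounds used for \eqref{eq:inside}, and \eqref{eq:Q} follows.

\smallskip
\emph{Case 2: $\psi\ge\frac18$.} By \eqref{eq:cone} and \eqref{eq:inPi}, the terms $A$ and $B$ of \eqref{eq:dec} or \eqref{eq:reflected} lie in $\Pi\cup\{0\}$. So the whole sum lies in $\Pi$.

\smallskip
\emph{Case 3: $\psi<\frac18$ and $\Rel z>0$.} We still have $B(u')\in\Pi\cup\{0\}$. By Proposition \ref{prop:sector}(i), the number $A(u)/u^d$ is zero or has argument in $[-\Lambda^*,\kappa\psi]$. Thus $A(u)\in\Pi\cup\{0\}$, and again the sum lies in $\Pi$.

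\smallskip
\emph{Case 4: $\psi<\frac18$ and $\Rel z<-\frac12$.} We multiply the second decomposition in \eqref{eq:reflected} by $\lambda=e^{\ii\psi/2}u^{-d}$ and take real parts. Here $\Lambda^*=\frac\pi2+\frac\psi2$, so \eqref{eq:Q} gives $\Rel\lambda Q(u')\ge0$. Proposition \ref{prop:sector}(ii) applies with $q\le d^2/n^2$ and gives
$$\Rel\lambda X(u)\ge N\,\frac{2d+1}{2n^2}\cos\frac18\ge0.99\,N\,\frac{2d+1}{2n^2}.$$
To estimate $Y$, let $G$ be admissible of degree $d-1$ and put $Z=e^{3\ii\psi/2}G(u)/u^{d-1}$. Then $\Rel\lambda G(u)=\Imi Z/|u|$. We claim that $\Imi Z\le0.255$.

If $\psi=0$, then $Z$ is real. Let $\psi>0$. In \eqref{eq:factor} we now have
$$\sum_s\frac{s^2}{|u|^2}\le\nu:=\frac{d(d-1)(d-2)}{24\rho^2}\le\frac{\pi^2}{72}$$
by Lemma \ref{lem:num}. So, by Lemma \ref{lem:halfplane}, $-\pi<\arg Z\le(\frac32+2\nu)\psi-\Lambda_G$. If $r_1>|u|$, then $\Lambda_G\ge\frac\pi2-\psi$, and hence $\Imi Z<0$. Otherwise all factors $1+r_j^2/u^2$ have modulus at most $1$. Then $|Z|\le e^\nu$ and $\Imi Z\le\frac18e^\nu(\frac32+2\nu)<0.255$, as claimed.

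By \eqref{eq:cone} and $|a'|\le N$, followed by Lemma \ref{lem:num}, we obtain
$$\Rel\lambda Y(u)\le0.255\,N\,\frac{d}{2\rho}<0.255\cdot3.85\,N\,\frac{2d+1}{2n^2}<\Rel\lambda X(u).$$
Hence $H_P(z)\ne0$ in this case as well.
\end{proof}

\section{Polytopes without Interior Points}
Corollary \ref{cor:twospheres}(i) needs no interior point. It gives a zero-free region for the $\delta$-polynomial of every lattice polytope.

\begin{thm}\label{thm:sector}
Let $P$ be a lattice polytope of dimension $d\ge2$. Then $\delta(t)\ne0$ whenever $|t|\le1$ and $|\arg t|<2\pi/n$. If $P$ is Gorenstein, then the condition $|t|\le1$ may be dropped.
\end{thm}
\begin{proof}
It suffices to consider $t=re^{\ii\vartheta}$ with $0<r\le1$ and $0<\vartheta<2\pi/n$. Put $f_j=\cos((\frac d2-j)\vartheta)$. Then $\mu_j=2\sin\frac\vartheta2\,\sin((\frac{d-1}2-j)\vartheta)$ is nonnegative and concave for $0\le j\le\frac{d-1}2$. Lemma \ref{lem:compare} applied to $a'$ gives
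$$\sin\frac\vartheta2\,\sum_{j=0}^da_jf_j\ge\sin\frac{n\vartheta}{2}+\frac{|a'|}{d-1}\sin\frac{(d-1)\vartheta}{2}>0 .$$
By \eqref{eq:ab} the left side equals $\sum_j\delta_j\sin((\frac n2-j)\vartheta)$. Each of these sines has the sign of $\frac n2-j$. Therefore
$$-\Imi\bigl(t^{-n/2}\delta(t)\bigr)=\sum_j\delta_jr^{j-n/2}\sin\bigl((\tfrac n2-j)\vartheta\bigr)\ge\sum_j\delta_j\sin\bigl((\tfrac n2-j)\vartheta\bigr)>0 .$$
For Gorenstein $P$ the polynomial $\delta(t)$ is palindromic, so its set of zeros is invariant under $t\mapsto1/t$.
\end{proof}

\begin{cor}\label{cor:gor}
The largest modulus of a root of $H_P$, over all Gorenstein polytopes $P$ of dimension $d$, is $(1+o(1))\,d^2/2\pi$.
\end{cor}
\begin{proof}
The simplex $S_d$ gives the lower bound. Suppose that for some $\epsilon>0$ there is a sequence of Gorenstein polytopes with $d\to\infty$ and with roots $|z|\ge(1+\epsilon)d^2/2\pi$. Uniformly in $0\le j\le d$ we have
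$$\binom{z+d-j}{d}\Big/\binom{z+d}{d}=\prod_{l=0}^{j-1}\frac{z-l}{z+d-l}=e^{-jd/z}+O(1/d).$$
So the entire functions $\phi(\zeta)=\delta(e^{-\zeta/n})/\delta(1)$ satisfy $\phi(dn/z)\to0$. They also satisfy $\phi(0)=1$ and $|\phi(\zeta)|\le e^{|\zeta|}$. Hence a subsequence converges to a nonzero entire function with a zero in the disc $|\zeta|<2\pi$. By Theorem \ref{thm:sector} no $\phi$ vanishes in this disc, which contradicts Hurwitz's theorem.
\end{proof}

\begin{exm}
Let $n=km$ with $m\ge2$. The simplex with lattice $\ZZ^n+\ZZ(\frac1m,\dots,\frac1m)$ in barycentric coordinates has $\delta(t)=1+t^k+\dots+t^{(m-1)k}$. This vanishes at $e^{2\pi\ii/n}$. So the angle in Theorem \ref{thm:sector} is optimal, and for $k>1$ it is attained by polytopes without interior lattice points.
\end{exm}

\begin{exm}
The Ehrhart polynomial of the unimodular simplex has the root $-d$. Since $\rho_4<\frac72$, Theorem \ref{thm:main} fails for $d=4$ without the assumption on interior points. For $d\ge5$ we have $d-\frac12<\rho_d$, and this obstruction disappears.
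\end{exm}

We have not been able to decide whether it is the only one.

\begin{con}\label{con:all}
For every lattice polytope $P$ of dimension $d\ge5$, all roots of $H_P$ satisfy $|z+\frac12|\le\rho_d$.
\end{con}

\section{Appendix}
Here we prove the numerical estimates used in Section 4.

\begin{lema}\label{lem:num}
For $d\ge4$ the following hold.
\begin{enumerate}[(i)]
\item $n^2-\frac23\pi^2\le2\pi\rho<n^2$, and $3<\rho_4<3.1$.
\item $n<2\rho$, $\rho^*<\rho^-$ and $d^2-1\le2\pi\rho^-$. If $d\le6$, then $d(d-3)/\pi\le\rho^*$.
\item $\pi/E\ge d+2-8.73/d$, $E<0.8$, $\kappa<1$ and $d\arcsin\frac1{2\rho}<\min(E,0.67)$.
\item $\frac{d(d-1)(d-2)}{24\rho^2}\le\frac{\pi^2}{72}$ and $\frac{dn^2}{(2d+1)\rho}<3.85$.
\end{enumerate}
\end{lema}
\begin{proof}
(i) The upper bound follows from \eqref{eq:rho} and $\arctan x<x$. Comparing derivatives gives $\arctan x\ge x(1+\frac23x^2)^{-1/2}$. Together with concavity we get
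$$\pi\ge\int_0^n\arctan\frac x\rho\,dx\ge\frac{3\rho}{2}\Bigl(\sqrt{1+\frac{2n^2}{3\rho^2}}-1\Bigr),$$
which is the lower bound. Finally, $24H_{S_4}(z)=5(z^2+z)^2+50(z^2+z)+24$, so $\rho_4^2=\frac{19}4+\sqrt{101/5}=9.24\ldots$

(ii) By (i) we have $2\pi\rho\ge n^2-6.58$ and $2\pi\rho^-\ge d^2+2d-8.73$. These give $n<2\rho$, which is equivalent to $\rho^*<\rho^-$, and also $d^2-1\le2\pi\rho^-$. The last claim follows from $2n(n-4)\le n^2-6.58$ for $n=5,6,7$.

(iii) The first inequality is the bound for $\rho^-$ above. It gives $E<0.6$ for $d\ge5$. For $d=4$ use $\rho_4>3$ and $4\arcsin\frac16<0.67$. The comparison with $E$ follows from $\arcsin x<x/(1-x)$.

(iv) We have $2\pi\rho\ge(d-1)(d+2)$. So the first quotient is at most $\frac{\pi^2}{6}\cdot\frac{d-1}{(d+2)^2}\le\frac{\pi^2}{72}$. The second one is less than $\frac{100}{27}$ for $d=4$, and less than $\pi n^2/(n^2-6.58)<3.85$ for $d\ge5$.
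\end{proof}

\begin{lema}\label{lem:tan}
Let $0<x<\frac\pi2$, $0<\psi\le\frac\pi3$ and $\Theta=\arctan\bigl(\tan x\,\tanh((\pi-x)\psi)\bigr)$. Then $\Theta>\frac{x}{3.75}\cdot\frac{\pi\psi}3$. If $\psi\ge\frac18$, then $\Theta>\frac{x}{3.75}\bigl(1+\frac{\pi\psi}3\bigr)$.
\end{lema}
\begin{proof}
On $[0,\frac\pi2]$ the cubic $(\pi-x)(1+x^2/3)$ takes its minimum at $x=(\pi-\sqrt{\pi^2-9})/3$, where its value exceeds $2.83$. Using $\tan x\ge x+x^3/3$ and the concavity of $\tanh$, we get
$$\tan\Theta\ge\frac{\pi-x}{\pi}\tan x\,\tanh(\pi\psi)\ge0.9\,x\tanh(\pi\psi).$$
For $0\le y<1$ convexity gives $\tan(xy)\le\frac{2x}{\pi}\tan\frac{\pi y}{2}$. So $\Theta>xy$ as soon as
\begin{equation}\label{eq:check}
0.9\tanh(\pi\psi)>\frac2\pi\tan\frac{\pi y}{2}.
\end{equation}
Take $y=(1+\frac{\pi\psi}{3})/3.75$. The left side of \eqref{eq:check} is concave in $\psi$ and the right side is convex, so it suffices to check $\psi=\frac18$ and $\psi=\frac\pi3$. There the inequality reads $0.336\ldots>0.326\ldots$ and $0.89\ldots>0.76\ldots$ This proves both claims for $\psi\ge\frac18$.

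For $\psi<\frac18$ take $y=\frac{\pi\psi}{3}/3.75$. Both sides of \eqref{eq:check} vanish at $\psi=0$, and the inequality is strict at $\psi=\frac18$. We conclude in the same way.
\end{proof}

\end{document}
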